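\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{facts}[thm]{Facts}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
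\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Multiplicities of separable Schr\"odinger operators]{Integer points on asymptotic hypersurfaces and multiplicities of separable Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which Schr\"odinger operators with a smooth separable potential $V_1(x_1)+\dots+V_d(x_d)$ on a rational rectangular torus have bounded eigenvalue multiplicities. This happens exactly when at most one of the $V_i$ is constant. In that case the normalized eigenfunctions are uniformly bounded, and intervals of polynomially small length contain boundedly many eigenvalues. The same conclusions hold for the Robin Laplacian on a cube of any dimension, for every nonzero parameter.

These results come from a uniform bound for the number of integer solutions of $\delta_1(n_1)+\dots+\delta_d(n_d)=u$, where the sequences $\delta_i$ have asymptotic expansions which are allowed to diverge. We show that many solutions force an algebraic arc to lie in a formal level set. We then exclude such arcs by differential Galois theory and by positivity properties of the spectral gaps.
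\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\T=\prod_{i=1}^d\R/\ell_i\Z$ be a \emph{rational} torus, which means that $\ell_i^2/\ell_j^2\in\Q$ for all $i,j$. The main example is the square torus. Let $V_i$ be a real $C^\infty$ function on $\R/\ell_i\Z$ and set
$$H:=-\Delta+V_1(x_1)+\dots+V_d(x_d).$$

\begin{que}\label{que}
Are the multiplicities of the eigenvalues of $H$ bounded?
\end{que}

Some condition on the potential is needed.

\begin{exe}\label{exeflat}
On the square torus with zero potential, the multiplicities count representations by sums of $d$ squares. They are unbounded for $d\geq2$, and for $d\geq5$ an eigenvalue $E>0$ has multiplicity of order $E^{d/2-1}$.

More generally, assume that $V_1$ and $V_2$ are constant. The conic $y_1^2+(\ell_1/\ell_2)^2y_2^2=1$ has infinitely many rational points. Clearing denominators, we find arbitrarily many integer pairs with the same value of $n_1^2/\ell_1^2+n_2^2/\ell_2^2$. So the multiplicities of $H$ are unbounded.
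\end{exe}

In dimension two the question was treated by Wang \cite{Wang}. She proved bounded multiplicity on the square $2$-torus for generic trigonometric polynomials and for separable potentials, in connection with the work of Toth and Zelditch \cite{TZ} on uniformly bounded eigenfunctions. We know of no earlier answer for $d\geq3$. Our main result says that Example \ref{exeflat} is the only obstruction.

\begin{thm}\label{thmmain}
For every $d\geq1$, the following statements are equivalent:
\begin{enumerate}
\item at most one of $V_1,\dots,V_d$ is constant;
\item the eigenvalues of $H$ have bounded multiplicities;
\item there are $A,C>0$ such that, for every $E\geq2$, the interval $[E,E+E^{-A}]$ contains at most $C$ eigenvalues, counted with multiplicity;
\item there is $C>0$ such that $\|\psi\|_{L^\infty}\leq C\|\psi\|_{L^2}$ for every eigenfunction $\psi$.
\end{enumerate}
\end{thm}

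\begin{rem}
The $V_i$ are not assumed to be small, generic or analytic. On the other hand, the proof uses both the separability of the potential and the rationality of the torus, and it does not compute the constants.
\end{rem}

\subsection{Long time Strichartz estimates}
Applying (iii) to powers of $\T$, we get estimates with no loss of derivatives for every exponent.

\begin{cor}\label{corstr}
Assume that no $V_i$ is constant, and let $2\leq p<\infty$. There are $A,C>0$ with the following property. If $f$ is a combination of eigenfunctions with eigenvalues at most $E$, where $E\geq2$, then for all $T\geq E^A$,
$$\frac1T\int_0^T\|e^{-itH}f\|_{L^p}^p\,dt\leq C\|f\|_{L^2}^p.$$
\end{cor}

For the zero potential this fails already when $d=1$ and $p=6$, by Bourgain's example \cite{Bourgain} and the periodicity of the flow.

\subsection{The Robin problem on a cube}
Consider the Laplacian on a box $\prod_{i=1}^d[0,\ell_i]$ with the boundary condition $\partial\psi/\partial n+\sigma\psi=0$. Rudnick and Wigman \cite{RW} proved that, for small $\sigma>0$, the square has no multiplicities beyond those due to its symmetry. They also showed that further coincidences occur for some larger $\sigma$. We obtain a bound for all parameters and all dimensions.

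\begin{thm}\label{thmrobin}
Statements \textup{(ii)}, \textup{(iii)} and \textup{(iv)} of Theorem \ref{thmmain} hold for the Robin Laplacian on a cube, for every real $\sigma\neq0$. They also hold on every box with $\ell_i^2/\ell_j^2\in\Q$, for every $\sigma>0$.
\end{thm}

\subsection{A counting theorem}
In both problems the eigenvalues have the form
$$\sum_ia_in_i^2+\text{constant}+\sum_i\delta_i(n_i),$$
where $\delta_i$ has an asymptotic expansion $F_i\in x^{-1}\R[[x^{-1}]]$. This means that, for every $N$, the sum of the terms of $F_i(n)$ down to $n^{-N}$ differs from $\delta_i(n)$ by $O(n^{-N-1})$. The quadratic part takes values in a discrete set, so we have to count integer points on the level sets of $\sum\delta_i(n_i)$. For $d\geq3$ such a level set meets a quadric in a set of positive dimension. Transcendence of the $F_i$ is not enough to bound its integer points.

\begin{exe}\label{exelog}
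Let $\delta(n)=\log(1+1/n)$. The equation $\delta(n_1)+\delta(n_2)=\delta(m)$ is equivalent to $(n_1-m)(n_2-m)=m(m+1)$. Its number of solutions is unbounded as $m$ varies.
\end{exe}

The next definition excludes addition formulas of this kind.

\begin{defi}
A series $\La\in\C[[t]]$ is \emph{of nilpotent type} if it is annihilated by a nonzero linear differential operator, with coefficients in a finite extension of $\C(t)$ inside $\C((t))$, whose differential Galois group has nilpotent identity component.

A \emph{positive branch} is a series $\xi\in\R((t))$ which is algebraic over $\R(t)$, has a pole at $0$, and has positive leading coefficient. A family $F_1,\dots,F_d\in x^{-1}\R[[x^{-1}]]$ is \emph{admissible} if, for every nonempty $J\subseteq\{1,\dots,d\}$ and all positive branches $\xi_j$, $j\in J$, the series $\sum_{j\in J}F_j(\xi_j(t))$ is not of nilpotent type.
\end{defi}

\begin{thm}\label{thmcount}
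Let $\delta_1,\dots,\delta_d:\Z_{\geq0}\to\R$ have asymptotic expansions $F_1,\dots,F_d$. Assume that this family is admissible and that the leading coefficients of the $F_i$ have the same sign. Then there are $A,C>0$ such that, for all $X\geq2$ and $u\in\R$,
$$\#\Big\{n\in(\Z\cap[0,X])^d\ \Big|\ \big|\textstyle\sum_i\delta_i(n_i)-u\big|\leq X^{-A}\Big\}\leq C.$$
\end{thm}

\subsection{The strategy}
Suppose that there are larger and larger sets of solutions. They define an infinite set of points over Robinson's asymptotic field \cite{LR}. This field is nonarchimedean, and every $F_i$ converges on it. Then we need three steps:
\begin{enumerate}
\item[(1)] the level set contains an algebraic arc (Section \ref{secalg});
\item[(2)] such an arc produces a series of nilpotent type (Sections \ref{secrel} and \ref{seccount});
\item[(3)] the series coming from spectral problems are admissible (Section \ref{secadm}).
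\end{enumerate}

\begin{rem}
Step (1) uses the determinant method of Bombieri and Pila \cite{BP}, in a nonarchimedean form close to those of Cluckers, Comte and Loeser \cite{CCL} and of Binyamini and Kato \cite{BK}. Wilkie \cite{Wilkie} showed that the method is especially efficient for curves which are analytic at infinity. Related algebraicity criteria, for rapidly converging points on analytic varieties defined over a global field, are due to Corvaja and Zannier \cite{CZ} and to Xie \cite{Xie}. In our setting the coefficients are arbitrary real numbers, and we compensate by having many points of comparable height. Step (2) begins with Abel's elimination method, familiar from web geometry \cite{PP}.
\end{rem}

\section{An algebraicity criterion}\label{secalg}
In this section $\K$ is an algebraically closed field of characteristic zero, complete for a nontrivial nonarchimedean absolute value. We denote by $T_n$ the Tate algebra in $n$ variables over $\K$, and we refer to \cite{BGR} for affinoid algebras. Let $R\subseteq\K$ be a subring such that $|r|\geq1$ for every nonzero $r\in R$.

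\begin{pro}\label{proalg}
Let $1<r_1\leq r_2<\infty$, and let $S\subseteq R^m$ be an infinite set on which $r_1\leq|x_i|\leq r_2$ for all $i$. Let $G$ be a power series in $x_1^{-1},\dots,x_m^{-1}$ with bounded coefficients in $\K$, vanishing on $S$. Then there is a nonconstant arc $x(s)\in\K[[s]]^m$, algebraic over $\K(s)$, such that $x(0)\in S$ and $G(x(s))=0$.
\end{pro}

Here $G(x(s))$ is defined by the Taylor expansion of $G$ at $x(0)$.

\begin{proof}[Proof of Proposition \ref{proalg}]
Pick $a,b\in\K$ with $1<|a|<r_1$ and $|b|>r_2$. Let $\sB$ be the affinoid algebra of the domain $\{|a|\leq|x_i|\leq|b|\}$. It contains $G$, and it is a quotient of $T_{2m}$ via the functions $x_i/b$ and $a/x_i$. On $S$ these functions are bounded by some $\rho<1$.

Since $\sB$ is noetherian, we may replace $S$ by an infinite subset and assume that its ideal $\mathfrak p\subseteq\sB$ is prime. Set $\sA:=\sB/\mathfrak p$ and $e:=\dim\sA\geq1$. Let $Y$ be the Zariski closure of $S$ in the affine space. Its ideal is $\mathfrak p\cap\K[x]$, so it is irreducible. We claim that
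\begin{equation}\label{eqdim}
\dim Y\leq e.
\end{equation}

By Noether normalization \cite[6.1.2]{BGR}, there are $\phi_1,\dots,\phi_e\in T_{2m}$ of Gauss norm at most $1$ which define a finite injection $T_e\to\sA$. After subtracting their constant terms, we have $|\phi_i|\leq\rho$ on $S$. Let $g_1,\dots,g_q$ generate $\sA$ over $T_e$. By the open mapping theorem, every monomial in $x$ of degree at most $N$ can be written in $\sA$ as
\begin{equation}\label{eqexp}
\sum_{l=1}^q\sum_{\beta\in\Z_{\geq0}^e}c_{l,\beta}\,g_l\phi^\beta,\qquad|c_{l,\beta}|\leq C_1|b|^N,
\end{equation}
with $C_1$ independent of $N$.

Let $D$ be the dimension of the space of functions on $S$ spanned by these monomials. Then $D\geq c_1N^{\dim Y}$ for some $c_1>0$. Choose $D$ of the monomials and $D$ points of $S$ whose evaluation determinant is nonzero. This determinant lies in $R$, so its absolute value is at least $1$. Expand it by multilinearity using \eqref{eqexp}. A term vanishes unless its $D$ pairs $(l,\beta)$ are distinct. At most $q(M+1)^e$ pairs have $|\beta|\leq M$. So, for large $D$, the sum of the $|\beta|$ in a nonzero term is at least $c_2D^{1+1/e}$, with $c_2>0$. We get
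$$1\leq(C_2|b|^N)^D\rho^{c_2D^{1+1/e}}.$$
Hence $D=O(N^e)$, which proves \eqref{eqdim}.

Pick $p\in S$ at which $Y$ is smooth. The completion of $\sB$ at $p$ is $\K[[x-p]]$, so we have a surjection $\widehat{\sO}_{Y,p}\to\widehat{\sA}_p$. Its source is a domain of dimension at most $e$. Its target has dimension $e$, because all maximal ideals of an affinoid domain have the same height. So it is an isomorphism, and $G$ vanishes in $\widehat{\sO}_{Y,p}$.

Finally, choose local parameters for $Y$ at $p$ among the $x_i-p_i$. Set one of them equal to $s$ and the others equal to $0$. This defines the required arc.
\end{proof}

\section{Additive relations along algebraic arcs}\label{secrel}
\subsection{Hahn series and derivations}
Let $\kappa$ be an algebraically closed field containing $\C$. In this section $\K=\kappa((\tau^{\R}))$ is the field of Hahn series, which is complete and algebraically closed. Let $\sD$ be the set consisting of $\tau\,d/d\tau$ and of the $\C$-derivations of $\kappa$, acting on coefficients. These derivations of $\K$ do not increase absolute values, and their common kernel is $\C$. We extend them to $\K((s))$ coefficientwise, and we write $\partial_s:=d/ds$.

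Let $\sF$ be the algebraic closure of $\K(s)$ in $\K((s))$. It is stable under $\sD$ and $\partial_s$. Let $\sE$ be the algebraic closure of $\C(t)$ in $\C((t))$.

We call $z\in\sF\cap\K[[s]]$ a \emph{parameter} if $z\notin\K$ and $|z(0)|<1$. For $f\in\K[[t]]$ with bounded coefficients, the series $f(z)$ converges coefficientwise in $\K[[s]]$. If $f(z)=0$, then $f$ vanishes to infinite order at $z(0)$, so $f=0$. In particular, $t\mapsto z$ embeds $\C((t))$ in $\K((s))$. By continuity we have the chain rule
\begin{equation}\label{eqchain}
D(\La(z))=\La'(z)\,Dz
\end{equation}
for $\La\in\C((t))$ and for every $\sF$-linear combination $D$ of elements of $\sD\cup\{\partial_s\}$.

\begin{lem}\label{lemdisj}
Let $z$ be a parameter. If $f_1,\dots,f_n\in\C((t))$ are linearly independent over $\sE$, then $f_1(z),\dots,f_n(z)$ are linearly independent over $\sF$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemdisj}]
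Identify $\C((t))$ with its image. The ring $\K\otimes_\C\C[[t]]$ consists of series with bounded coefficients, so it injects into $\K[[s]]$. Thus $\C((t))$ and $\K$ are linearly disjoint over $\C$. Since $\sF$ is algebraic over $\K\sE$, the fields $\C((t))$ and $\sF$ are algebraically disjoint over $\sE$. The extension $\C((t))/\sE$ is regular, so they are linearly disjoint.
\end{proof}

\subsection{Additive relations}
\begin{pro}\label{prorel}
Let $z_1,\dots,z_r$ be parameters, any two of which are algebraically independent over $\C$. Let $\La_1,\dots,\La_r\in\C[[t]]$ satisfy
$$\La_1(z_1)+\dots+\La_r(z_r)\in\K.$$
Then every $\La_l$ is of nilpotent type.
\end{pro}

We need derivations which separate the parameters.

\begin{lem}\label{lemsep}
For $l\neq q$, there is an $\sF$-linear combination $D$ of elements of $\sD\cup\{\partial_s\}$ with $Dz_q=0$ and $Dz_l\neq0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemsep}]
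The ideal of relations between $z_l$ and $z_q$ over $\K$ is generated by an irreducible $P\in\K[X,Y]$. Normalize one of its coefficients to be $1$. By assumption $P\notin\C[X,Y]$. So some $\partial\in\sD$, applied to the coefficients of $P$, gives a nonzero polynomial $P^\partial$. The normalization shows that $P$ does not divide $P^\partial$. Set $D:=\partial-(\partial z_q/\partial_sz_q)\partial_s$. Then $Dz_q=0$, and
$$0=D(P(z_l,z_q))=P^\partial(z_l,z_q)+P_X(z_l,z_q)Dz_l.$$
The first term on the right is nonzero, hence $Dz_l\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prorel}]
{\bf Step 1:} Every $\La_l$ satisfies a linear differential equation over $\sE$.

By symmetry we treat $\La_1$. Consider the relations
$$\sum_{l=1}^q\sum_kb_{l,k}\La_l^{(k)}(z_l)\in\sF,\qquad b_{l,k}\in\sF,$$
in which the $b_{1,k}$ are not all zero. Our hypothesis is one of them. Choose one with $q$ minimal, and then with the least number of nonzero $b_{q,k}$. Assume that $q>1$. We may normalize some $b_{q,k}$ to be $1$. Apply a derivation $D$ with $Dz_q=0\neq Dz_1$. By \eqref{eqchain}, the new coefficients are $Db_{l,k}+b_{l,k-1}Dz_l$. For $l=1$ they are not all zero, while for $l=q$ fewer of them are nonzero. This is a contradiction, so $q=1$.

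By Lemma \ref{lemdisj}, the series $1,\La_1,\La_1',\dots$ are linearly dependent over $\sE$. Differentiating once more, we get a homogeneous equation. We denote by $P_l\in\sE[d/dt]$ the monic operator of least order which annihilates $\La_l$. All the $P_l$ have coefficients in one finite extension $\sE_0\subseteq\sE$ of $\C(t)$.

\medskip
{\bf Step 2:} We transfer the relation to a complex variety.

Let $\widetilde P_l\in\sF[\partial_s]$ be the pullback of $P_l$ by $t\mapsto z_l$. Let $Q$ be the least common left multiple of $\partial_s,\widetilde P_2,\dots,\widetilde P_r$. It annihilates $\La_1(z_1)$. By Lemma \ref{lemdisj}, $\widetilde P_1$ has least order among the nonzero operators over $\sF$ with this property. So $\widetilde P_1$ is a right factor of $Q$.

Choose a finitely generated extension $\bk\subseteq\K$ of $\C$, and a finite extension $\sF_0\subseteq\sF$ of $\bk(s)$ which contains the images of $\sE_0$ under all the maps $t\mapsto z_l$. Least common left multiples and right divisibility are unchanged by extensions of differential fields. So the previous paragraph holds over $\sF_0$.

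View $\sF_0$ as the function field of a complex variety, and work with meromorphic germs at a general point of it. The $\C$-derivations of $\sF_0$, including $\partial_s$, are rational vector fields and act on these germs. The $l$-th embedding of $\sE_0$ defines a rational map from the variety to a curve. Pull back by this map the field generated over $\sE_0$ by the local solutions of $P_l$ and their derivatives, and call the result $U_l$. Then
$$L:=\sF_0U_1\cdots U_r$$
is a Picard--Vessiot extension of $\sF_0$ for an integrable system, with constants $\C$ (see \cite[Appendix D]{PS}). Let $G$ be its Galois group, let $G_1$ be the Galois group of $P_1$ over $\sE_0$, and let $\pi:G\to G_1$ be the restriction to $U_1$. Set
$$L_0:=\ker(\partial_s|_L),\qquad L_1:=\sF_0L_0,\qquad L_l:=\sF_0U_l\quad(2\leq l\leq r).$$
The derivations of $\sF_0$ have a basis consisting of $\partial_s$ and of derivations of $\bk$, extended so as to kill $s$. This basis commutes with $\partial_s$, so it preserves $L_0$. Hence $L_1,\dots,L_r$ are differential subfields of $L$. They are stable under $G$, so the groups $N_l:=\Gal(L/L_l)$ are normal in $G$.

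Let $W\subseteq L$ be the $L_0$-span of $1$ and of the pulled back solutions of $P_2,\dots,P_r$. The monic operator in $L[\partial_s]$ with solution space $W$ is a common left multiple of $\partial_s,\widetilde P_2,\dots,\widetilde P_r$. So $\dim_{L_0}W$ is at least the order of $Q$, and $W$ is the whole kernel of $Q$ in $L$. In particular, $W$ contains the pulled back solutions of $P_1$. It follows that
\begin{equation}\label{eqker}
N_1\cap\dots\cap N_r\subseteq\ker\pi.
\end{equation}

\medskip
{\bf Step 3:} Every $\pi(N_l)$ contains the identity component $G_1^\circ$.

There is a derivation $D$ of $\sF_0$ with $Dz_1=1$, such that every element of $L_l$ is algebraic over $C_D(z_1)$, where $C_D:=\ker(D|_L)$. For $l=1$, take $D=(\partial_sz_1)^{-1}\partial_s$. For $l\geq2$, complete $z_1,z_l$ to a transcendence basis of $\sF_0$ over $\C$ and take $D=\partial/\partial z_1$.

The field $U_1$ is stable under $D$, and its $D$-constants are $\C$. By the Wronskian criterion, it is linearly disjoint from $C_D$ over $\C$. Therefore
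\begin{align*}
\dim\pi(N_l)=\trdeg(L_lU_1/L_l)&\geq\trdeg(C_DU_1/C_D(z_1))\\
&=\trdeg(U_1/\C(z_1))=\dim G_1.
\end{align*}

To conclude, note that the iterated commutator $[N_1,[N_2,\dots,[N_{r-1},N_r]]]$ is contained in every $N_l$. By \eqref{eqker}, its image under $\pi$ is trivial. By Step 3, this image contains the $r$-th term of the lower central series of $G_1^\circ$. So $G_1^\circ$ is nilpotent. The same argument applies to every $\La_l$.
\end{proof}

\subsection{Series of nilpotent type}
\begin{lem}\label{lemconv}
A series of nilpotent type converges.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemconv}]
Let $M$ be the differential module of the operator. After a finite extension of the field of coefficients, and after replacing $t$ by a root of it, we may assume that the Galois group is connected and nilpotent. Such a group is the product of a torus and a unipotent group. So $M$ is a direct sum of modules $M'\otimes M''$, where $M'$ has rank one and $M''$ is a successive extension of trivial modules.

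Our series lies in the image of a horizontal map $M\to\C((t))$. If $M'$ is irregular at $0$, then no composition factor of $M'\otimes M''$ has a nonzero solution in $\C((t))$, so the map vanishes on this summand. Otherwise the summand is regular singular at $0$, and its formal solutions converge \cite[Chapter 3]{PS}.
\end{proof}

\section{Proof of the counting theorem}\label{seccount}
\begin{proof}[Proof of Theorem \ref{thmcount}]
We may assume that the leading coefficients are positive. We argue by induction on $d$, the case $d=0$ being trivial. Assume that the conclusion fails. For every $\nu\geq1$, there are then $X_\nu\geq2$, $u_\nu\in\R$ and at least $\nu$ points $n\in(\Z\cap[0,X_\nu])^d$ with
\begin{equation}\label{eqlevel}
\Big|\sum_i\delta_i(n_i)-u_\nu\Big|\leq X_\nu^{-\nu}.
\end{equation}

{\bf Step 1:} The choice of a scale.

A subfamily of an admissible family is admissible. By the induction hypothesis, for large $\nu$, only a bounded number of solutions of \eqref{eqlevel} have a prescribed value in a prescribed coordinate. So we can select sets $S_\nu$ of solutions with $\#S_\nu\to\infty$, such that all their coordinates exceed $\sqrt\nu$ and any two points of $S_\nu$ differ in every coordinate. Let $2^{h_\nu}$ be the least coordinate occurring in $S_\nu$. Then $h_\nu\to\infty$ and $X_\nu^{-\nu}\leq2^{-\nu h_\nu}$.

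There are $p,c_1,c_2>0$ with $c_1n^{-p}\leq\delta_i(n)\leq c_2n^{-1}$ for all $i$ and all large $n$. Applying \eqref{eqlevel} to a point where the least coordinate occurs, we get $u_\nu\geq c_12^{-ph_\nu}-2^{-\nu h_\nu}$. Applying it to any point of $S_\nu$, we get for large $\nu$
\begin{equation}\label{eqscale}
\min_in_i\leq2^{(p+1)h_\nu}\qquad\text{for every }n\in S_\nu.
\end{equation}

{\bf Step 2:} The asymptotic field.

Fix a nonprincipal ultrafilter $\omega$. For a complex sequence $y=(y_\nu)$, set
$$\|y\|:=\lim_\omega|y_\nu|^{1/h_\nu}\in[0,\infty].$$
The sequences with $\|y\|<\infty$, modulo those with $\|y\|=0$, form a field $\K_0$. The function $\|\cdot\|$ is a nonarchimedean absolute value on $\K_0$. It is trivial on the constants $\C$ and invariant under complex conjugation. The classes of integer sequences form a subring $R$ whose nonzero elements have absolute value at least $1$.

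Extend $\K_0$ to an algebraically closed, maximally complete field $\K$ with value group $\R$, and choose a field of representatives $\kappa\supseteq\C$ for its residue field. The residue characteristic is zero, so Kaplansky's theorem \cite{Kaplansky} identifies $\K$ with $\kappa((\tau^\R))$. Thus Sections \ref{secalg} and \ref{secrel} apply to $\K$.

The ultraproduct of the sets $S_\nu$ is uncountable. For an element $n$ of it, all the $\|n_i\|$ are at least $2$, and the set $I(n):=\{i\mid\|n_i\|<\infty\}$ is nonempty by \eqref{eqscale}. So there are a nonempty set $I$, an integer $B$, and infinitely many $n$ with $I(n)=I$ and $\|n_i\|\leq B$ for $i\in I$. Their projections to $R^I$ are distinct, so they form an infinite set $S$.

For $i\in I$, the class of the sequence $\delta_i(n_{i,\nu})$ is the sum of the convergent series $F_i(n_i)$. Indeed, it differs from the $N$-th partial sum by at most $\|n_i\|^{-N-1}$. For $i\notin I$, this class is zero. Let $u$ be the class of $(u_\nu)$. Then \eqref{eqlevel} says that $\sum_{i\in I}F_i(x_i)-u$ vanishes on $S$. Proposition \ref{proalg} gives a nonconstant algebraic arc $x(s)$ with $x(0)=n\in S$ and
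\begin{equation}\label{eqarc}
\sum_{i\in I}F_i(x_i(s))=u.
\end{equation}

{\bf Step 3:} Grouping the coordinates.

Partition the indices $i$ with $x_i(s)\notin\K$ into classes $J_1,\dots,J_r$ according to algebraic dependence of the $x_i(s)$ over $\C$. Let $J$ be one class. Evaluation at $s=0$ maps the domain $\C[x_j(s),j\in J]$, which has transcendence degree one, onto $\C[n_j,j\in J]$. Each $n_j$ is transcendental over $\C$, as $\|n_j\|>1$. So this map is an isomorphism. Hence the field $\C(x_j(s),j\in J)$ is contained in $\K[[s]]$, and evaluation identifies it with $\C(n_j,j\in J)\subseteq\K_0$.

The absolute value defines a place of this function field. Complex conjugation fixes the $n_j$ and preserves the place. So there is a uniformizer $t\in\R(n_j,j\in J)$, and $n_j=\xi_j(t)$ with $\xi_j\in\R((t))$ algebraic over $\R(t)$ and having a pole. After changing its sign, $t$ is represented by a positive sequence. The $n_j$ are represented by positive sequences too, so the leading coefficient of $\xi_j$ is positive. Thus $\xi_j$ is a positive branch.

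Let $z\in\C(x_j(s),j\in J)$ be the element with $z(0)=t$. It is a parameter, since the nonconstant series $x_j(s)$ are algebraic over $\C(z)$. Both $x_j(s)$ and $\xi_j(z)$ are roots of the minimal polynomial of $x_j(s)$ over $\C(z)$. They have the same constant term, which is a simple root of the reduction of this polynomial modulo $s$. Hence $x_j(s)=\xi_j(z)$.

Doing this for every class, we get parameters $z_1,\dots,z_r$, any two of which are algebraically independent over $\C$. Set $\La_l:=\sum_{j\in J_l}F_j(\xi_j)$. By \eqref{eqarc}, we have $\sum_l\La_l(z_l)\in\K$. Proposition \ref{prorel} shows that $\La_1$ is of nilpotent type. This contradicts admissibility.
\end{proof}

\section{Admissibility of spectral series}\label{secadm}
\subsection{Hill operators}
Let $V$ be a real, smooth, $2\pi$-periodic function. Let $\Theta(\la)$ be the trace of the monodromy of $-\psi''+V\psi=\la\psi$. We recall the following classical results; see \cite{MW} for (i) and (ii), and \cite{MO,Korotyaev} for (iii).

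\begin{facts}\label{facts}\leavevmode
\begin{enumerate}
\item The function $\Theta$ is entire, and
$$\Theta(\la)=2\cos2\pi\sqrt\la+O\big(|\la|^{-1/2}e^{2\pi|\im\sqrt\la|}\big).$$
The derivative $\Theta'$ is bounded on every half-line $[c,\infty)$.
\item The set $\{\la\in\R\mid|\Theta(\la)|\geq2\}$ consists of a half-line $(-\infty,\la_0]$ and of compact intervals $\gamma_1<\gamma_2<\cdots$, called \emph{gaps}. A gap is \emph{open} if it is not a point. The zeros of $\Theta'$ are simple, and they consist of one point in each gap, interior to it if the gap is open. The $2\pi$-periodic eigenvalues are $\la_0$ and the endpoints $\la_n^-\leq\la_n^+$ of $\gamma_{2n}$, $n\geq1$.
\item There is a function $k(\la)=\sqrt\la+O(1)$, holomorphic in the upper half-plane and continuous on its closure, with $2\cos2\pi k=\Theta$. It is purely imaginary on $(-\infty,\la_0]$. On $\gamma_m$ it equals $m/2+iv(\la)$ with $v\geq0$. On the rest of $\R$ it is real.
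\item The length of $\gamma_m$ is $O(m^{-N})$ for every $N$ \cite{Hochstadt}. If $V$ is not constant, then some gap is open \cite{Borg}.
\end{enumerate}
\end{facts}

Set $h_m:=\max_{\gamma_m}v$ and $\mu_m:=\int_{\gamma_m}v\,d\la$. On the gaps we have $2\cosh2\pi v=|\Theta|$. So $v^2$ is Lipschitz on $\gamma_m$, uniformly in $m$, and vanishes at the endpoints. It follows that, for some $c>0$ and for every $N$,
\begin{equation}\label{eqheights}
h_m=O(m^{-N}),\qquad\mu_m\geq ch_m^3.
\end{equation}

The next lemma is a form of the trace formulas for the quasimomentum $k$ (compare \cite{MO,Korotyaev}).

\begin{lem}\label{lemtrace}
Both $\la_n^-$ and $\la_n^+$ have the asymptotic expansion $n^2+c_0+F_V(n)$, where $F_V(x)=\sum_{a\geq1}c_ax^{-2a}$ and
\begin{equation}\label{eqtrace}
c_a=\sum_{m\geq1}c_{a,m},\qquad c_{a,m}:=\frac1{\pi a}\int_{\gamma_m}\im\big((m/2+iv)^{2a}\big)\,d\la.
\end{equation}
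If $V$ is not constant, then $c_1>0$. If only finitely many gaps are open, then $F_V$ converges.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemtrace}]
On $\R$, the function $\phi_a:=\im k^{2a}$ is supported on the gaps. By \eqref{eqheights} and the Lipschitz bound for $v^2$, its H\"older norm of exponent $1/4$ on $\gamma_m$ decreases faster than any power of $m$. So, for every $N$, the Cauchy integral of $y^N\phi_a(y)$ is bounded and continuous on the closed upper half-plane. By the reflection principle and Liouville's theorem,
$$k(\la)^{2a}=P_a(\la)+\frac1\pi\int_\R\frac{\phi_a(y)}{y-\la}\,dy$$
for a real polynomial $P_a$. Expanding the kernel, we see that $K:=k^2$ has an asymptotic expansion $\widehat K=\la+b_0+b_1\la^{-1}+\cdots$ on the closed upper half-plane. Moreover, the coefficient of $\la^{-1}$ in $\widehat K^a$ is $-\pi^{-1}\int\phi_a$.

Let $\la=K+c_0+\sum_{a\geq1}c_aK^{-a}$ be the inverse series. Since $K(\la_n^\pm)=n^2$, it gives the expansion of $\la_n^\pm$. By the invariance of residues, the coefficient of $\la^{-1}$ in $\widehat K^a$ equals the coefficient of $K^{-1}$ in $K^a\,d\la/dK$, which is $-ac_a$. This proves \eqref{eqtrace}. In particular, $c_1=\pi^{-1}\sum m\mu_m$, which is positive when a gap is open. If only finitely many gaps are open, then $\phi_1$ has compact support, so $\widehat K$ and its inverse converge.
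\end{proof}

\subsection{Infinitely many open gaps}
\begin{pro}\label{prodiv}
Let $V_j$, $j\in J$, be finitely many real, smooth, $2\pi$-periodic potentials, one of which has infinitely many open gaps. Let $w_j>0$, and let $\xi_j$ be positive branches. Then $\La:=\sum_jw_jF_{V_j}(\xi_j(t))$ diverges.
\end{pro}

\begin{proof}[Proof of Proposition \ref{prodiv}]
We first arrange that the convergent series $y_j:=1/\xi_j$ have nonnegative coefficients. The series $\beta(t):=1-\sqrt{1-t}$ has nonnegative coefficients, and $\beta^2=2\beta-t$. So, for $e\geq1$, the coefficients of $\beta^{e+i}$ are bounded by those of $2^i\beta^e$. Write $y_j=\sum_{i\geq0}b_it^{e+i}$ with $b_0>0$. The coefficients of $y_j(\epsilon\beta)$ are at least those of
$$\epsilon^e\Big(b_0-\sum_{i\geq1}|b_i|(2\epsilon)^i\Big)\beta^e,$$
which are nonnegative for small $\epsilon>0$. We make the substitution $t\mapsto\epsilon\beta(t)$, which does not affect convergence.

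Assume that $\La$ converges. Denote by $[f]_N$ the sum of the terms of degree at most $N$ of a series $f$. For all small $t>0$ and all $N$, we then have
\begin{equation}\label{eqpartial}
1\geq[\La]_N(t)=\sum_jw_j\sum_m\sum_{1\leq a\leq N/2}c^{(j)}_{a,m}\,[y_j^{2a}]_N(t).
\end{equation}
The superscript $(j)$ refers to the potential $V_j$, and we omit it when $j$ is clear. Set $X_j:=1/y_j(t)$, so that $0\leq[y_j^{2a}]_N(t)\leq X_j^{-2a}$.

There are $\eta>0$ and arbitrarily small $t>0$ such that every $X_j$ is at distance at least $\eta$ from $\frac12\Z$. Indeed, for $t\in[T,2T]$ with $T$ small, $X_j$ runs through a long interval and its derivative varies by a bounded factor. So the excluded values of $t$ have measure $O(\eta T)$. Fix such a $t$. Call a pair $(j,m)$ \emph{low} if $m/2<X_j$, and \emph{high} otherwise.

\medskip
Let $(j,m)$ be low, and set $\rho:=|m/2+ih_m|$. If $t$ is small, then $\rho\leq X_j-\eta/2$ by \eqref{eqheights}. Since $|\im k^{2a}|\leq2av|k|^{2a-1}$ on the gap, we get
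$$\sum_a|c_{a,m}|X_j^{-2a}\leq\frac{2\mu_m}\pi\sum_{a\geq1}\rho^{2a-1}X_j^{-2a}\leq\frac{4\mu_m}{\pi\eta}.$$
So the low pairs contribute $O(1)$ to \eqref{eqpartial}, uniformly in $t$ and $N$.

\medskip
Let $h$ be the largest $h_m^{(j)}$ over the high pairs. By assumption $h>0$, and $h\to0$ as $t\to0$. Take $N:=\lfloor1/h\rfloor$. On the gap of a high pair, for $2a\leq N$, we have $0\leq2a\arg k\leq2Nh/m\leq1$. Hence $\im k^{2a}\geq v|k|^{2a-1}$, and
\begin{equation}\label{eqhigh}
c_{a,m}\geq\frac{\mu_m}{\pi a}(m/2)^{2a-1}\geq0.
\end{equation}
So all the high terms in \eqref{eqpartial} are nonnegative. It remains to show that one of them is large.

Let $(j,m)$ be a high pair with $h_m^{(j)}=h$. Fix a constant $B\geq1$ which bounds all the functions $ty_j'(t)/y_j(t)$ for small $t$, and take $a:=\lfloor N/(4B)\rfloor$. As the coefficients are nonnegative,
$$y_j^{2a}(t)-[y_j^{2a}]_N(t)\leq\frac tN(y_j^{2a})'(t)\leq\frac12y_j^{2a}(t).$$
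Moreover $m/2\geq X_j+\eta$, so $(m/(2X_j))^{2a}\geq\exp(4a\eta/m)$. For small $t$, \eqref{eqheights} gives $m\leq h^{-1/2}$ and $\mu_m\geq ch^3$, while $a$ is comparable to $1/h$. By \eqref{eqhigh}, the term of \eqref{eqpartial} indexed by $(j,m,a)$ is at least
$$c'h^{9/2}\exp(c'h^{-1/2}),$$
with $c'>0$ independent of $t$. This tends to infinity as $t\to0$, which contradicts \eqref{eqpartial}.
\end{proof}

\subsection{Series of finite type}
For convergent series we use monodromy.

\begin{defi}\label{deffinite}
A convergent series $F\in x^{-1}\R[[x^{-1}]]$ is \emph{of finite type} if there are a closed discrete set $\Sigma\subseteq\C$, a connected covering $x:Z\to\C\setminus\Sigma$ of infinite degree, and a holomorphic function $\la$ on $Z$, such that:
\begin{enumerate}
\item $\la=x^2+c_0+F(x)$ on a nonempty open subset of $Z$, for a constant $c_0$;
\item a small loop around a point of $\Sigma$ moves only finitely many sheets;
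\item for every $M$, each fiber has only finitely many points with $\re\la\leq M$.
\end{enumerate}
\end{defi}

\begin{pro}\label{profinite}
Let $F_1,\dots,F_n$ be of finite type, with $n\geq1$. Let $w_j>0$, and let $\xi_j$ be positive branches. Then $\La:=\sum_jw_jF_j(\xi_j(t))$ is not of nilpotent type.
\end{pro}

\begin{proof}[Proof of Proposition \ref{profinite}]
Assume the contrary. Let $C$ be a compact Riemann surface whose function field, embedded in $\C((t))$, contains the $\xi_j$ and the coefficients of the differential operator. Remove from $C$ the singular points of the operator, the poles and critical points of the $\xi_j$, and the sets $\xi_j^{-1}(\Sigma_j)$. The removed set $\Omega$ is compact and countable, so its complement is connected. Choose a base point $o$ near $t=0$ with $\xi_1(o)\notin\xi_1(\Omega)$, and set $\Gamma:=\pi_1(C\setminus\Omega,o)$.

The group $\Gamma$ acts on the fiber of $Z_j$ over $\xi_j(o)$. This fiber contains a point $p_j$ near which $\la_j$ is given by the formula in (i). Every loop in $\C\setminus\Sigma_j$ is a product of conjugates of small loops. So, by (ii), each element of $\Gamma$ moves only finitely many points of the fiber.

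Over $\C\setminus\xi_1(\Omega)$, the map $\xi_1$ is a finite covering. The fundamental group of this set surjects onto $\pi_1(\C\setminus\Sigma_1)$. Hence the image of $\Gamma$ has finite index in $\pi_1(\C\setminus\Sigma_1)$. The latter group acts transitively on an infinite fiber, so the orbit $O:=\Gamma p_1$ is infinite.

Let $\Gamma'$ be the kernel of the monodromy representation of the operator. The group $\Gamma/\Gamma'$ embeds in the differential Galois group, so it is virtually nilpotent. Near $o$, the function $\sum w_j\la_j$ is the sum of $\La$ and a meromorphic function on $C$. Therefore
$$\sum_jw_j\la_j(gp_j)=\sum_jw_j\la_j(p_j)\qquad\text{for }g\in\Gamma'.$$
By (iii) and the positivity of the $w_j$, the orbit $\Gamma'p_1$ is finite.

Thus $\Gamma/\Gamma'$ acts transitively on the infinite set of $\Gamma'$-orbits in $O$, and each of its elements moves only finitely many points. A nilpotent subgroup of finite index has an infinite orbit $O'$. The group which it induces on $O'$ has a nontrivial central element. By transitivity, this element has no fixed point in $O'$. This is a contradiction.
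\end{proof}

\begin{lem}\label{lemgap}
If $V$ is not constant and has finitely many open gaps, then $F_V$ is of finite type.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemgap}]
The series converges by Lemma \ref{lemtrace}. Set
$$\sZ:=\{(x,\la)\in\C^2\mid2\cos2\pi x=\Theta(\la)\}.$$
Let $W$ be the finite set consisting of $\pm2$ and the critical values of $\Theta$, and set $\Sigma:=\{x\mid2\cos2\pi x\in W\}$.

Let $w\in\C$. By (i) of Facts \ref{facts}, there is $\vartheta\in\R$ such that $|\Theta-w|$ is bounded away from zero on the circles $|\sqrt\la|=n+\vartheta$, for large $n\in\Z$. So the components of the preimage of a small disc around $w$ are bounded, and they map properly onto the disc. Hence $\Theta$ is a covering over $\C\setminus W$. Its monodromy around $w\in W$ is a product of disjoint transpositions, one for each critical point above $w$. It follows that $\sZ$ is a covering over $\C\setminus\Sigma$.

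Above $w\neq\pm2$ there are only finitely many critical points. Around a point $x$ with $2\cos2\pi x=\pm2$, a small loop maps to a double loop, so it acts trivially. This proves (ii) of Definition \ref{deffinite}. On each fiber $\im\sqrt\la$ is bounded, which proves (iii).

Let $\overline Z$ be the irreducible component of $\sZ$ which contains the points $(k(\la),\la)$, and let $Z$ be its part over $\C\setminus\Sigma$. It is connected. Moreover, $\overline Z$ contains the graph of $\la(x):=x^2+c_0+F_V(x)$ for large $|x|$, which proves (i).

Let $\la'$ be an endpoint of an open gap $\gamma_m$. The points $(0,\la_0)$ and $(m/2,\la')$ of $\overline Z$ are smooth points of $\sZ$, since $\Theta'\neq0$ there. They are fixed by the automorphisms $x\mapsto-x$ and $x\mapsto m-x$ of $\sZ$, respectively. So $\overline Z$ is invariant under both, and hence under $x\mapsto x+m$. Its fiber over a large real $x$ therefore contains the points $(x,\la(x+mn))$ for all $n\geq0$. So the degree is infinite.
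\end{proof}

\begin{cor}\label{coradm}
If $V_1,\dots,V_d$ are real, smooth, nonconstant $2\pi$-periodic potentials and $w_i>0$, then the family $w_1F_{V_1},\dots,w_dF_{V_d}$ is admissible.
\end{cor}

\begin{proof}[Proof of Corollary \ref{coradm}]
Let $J$ be a nonempty set of indices. If some $V_j$ with $j\in J$ has infinitely many open gaps, apply Proposition \ref{prodiv} and Lemma \ref{lemconv}. Otherwise, apply Lemma \ref{lemgap} and Proposition \ref{profinite}.
\end{proof}

\subsection{The Robin interval}
Let $\sigma\neq0$ be real. For large $n$, the $n$-th Robin eigenvalue of $[0,\pi]$, counted from $n=0$, is $k^2$, where $k$ is the large positive solution of
\begin{equation}\label{eqsecular}
x=k-\frac2\pi\arctan\frac\sigma k
\end{equation}
with $x=n$. Inverting \eqref{eqsecular} near infinity, we get $k^2=x^2+4\sigma/\pi+F_\sigma(x)$ with a convergent series
\begin{equation}\label{eqrobin}
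F_\sigma(x)=-\Big(\frac{4\sigma^2}{\pi^2}+\frac{4\sigma^3}{3\pi}\Big)x^{-2}+O(x^{-4}).
\end{equation}

\begin{lem}\label{lemrobin}
The series $F_\sigma$ is of finite type. In particular, it is nonzero.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemrobin}]
Set
$$\Psi(k):=e^{2\pi ik}\Big(\frac{k-i\sigma}{k+i\sigma}\Big)^2,\qquad\sZ:=\{(x,k)\in\C^2\mid e^{2\pi ix}=\Psi(k)\},$$
and $\la:=k^2$. The logarithmic derivative of $\Psi$ is rational, so $\Psi$ has finitely many critical points. For $w\in\C^*$, the function $|\Psi-w|$ is bounded away from zero on suitable circles $|k|=n+\vartheta$. As in Lemma \ref{lemgap}, it follows that $\sZ$ is a covering over the complement of a closed discrete set, and that (ii) of Definition \ref{deffinite} holds. On each fiber $\im k$ is bounded, which gives (iii).

Take the component of $\sZ$ which contains the solutions of \eqref{eqsecular}. It satisfies (i). When $k$ turns once around $i\sigma$, the value of $x$ increases by $2$. So this component is invariant under $x\mapsto x+2$, and it has infinite degree as before. The last assertion follows from Proposition \ref{profinite}, because $0$ is of nilpotent type.
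\end{proof}

\section{Multiplicities and eigenfunctions}
\begin{proof}[Proof of Theorem \ref{thmmain}]
Assume (i). Set $a_i:=(2\pi/\ell_i)^2$. The $a_i$ generate a discrete subgroup of $\R$, because the torus is rational. After rescaling the $i$-th variable, the operator $-\partial_i^2+V_i$ becomes $a_i$ times a Hill operator of period $2\pi$. By Lemma \ref{lemtrace}, its eigenvalues are
$$a_i(n^2+c_{i,0})+\delta_i^\pm(n),\qquad n\geq0,$$
with a single eigenvalue for $n=0$. The sequences $\delta_i^\pm$ are bounded, and they have a common asymptotic expansion $F_i$. If $V_i$ is constant, then $\delta_i^\pm=0$. The remaining $F_i$ have positive leading coefficients, and they form an admissible family by Corollary \ref{coradm}.

Fix one of the $2^d$ choices of signs. Let $A$ be an exponent given by Theorem \ref{thmcount} for the indices with $V_i$ nonconstant. We may take the same $A$ for all the choices, and we may assume that $E$ is large. Suppose that the eigenvalue of $H$ indexed by $(n_1,\dots,n_d)$ lies in $[E,E+E^{-A}]$. Then $n_i\leq E$ for all $i$, and $\sum a_in_i^2=E+O(1)$. So $\sum a_in_i^2$ takes only $O(1)$ values. For each of them, $\sum\delta_i^\pm(n_i)$ lies in a fixed interval of length $E^{-A}$. Theorem \ref{thmcount}, with $X=E$, leaves $O(1)$ possibilities for the $n_i$ with $V_i$ nonconstant. At most one index remains, and it is determined by $\sum a_in_i^2$. This proves (iii).

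Clearly (iii) implies (ii), and (ii) implies (i) by Example \ref{exeflat}.

In dimension one, the normalized eigenfunctions are uniformly bounded. Indeed, for an eigenvalue $\la\geq1$, the quantity $|\psi|^2+|\psi'|^2/\la$ varies by a bounded factor by Gronwall's inequality, and its integral is $O(\|\psi\|_{L^2}^2)$. Taking products, we see that $H$ has a uniformly bounded orthonormal eigenbasis. So (ii) implies (iv).

Conversely, let $\psi_1,\dots,\psi_m$ be an orthonormal basis of an eigenspace. Applying (iv) to $\sum_j\overline{\psi_j(y)}\psi_j$, we get $\sum_j|\psi_j(y)|^2\leq C^2$ for every $y\in\T$. Integrating over $\T$ bounds $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrobin}]
Rescale the $i$-th side to $[0,\pi]$. The relevant series is then $a_iF_{\sigma_i}$, with $a_i:=(\pi/\ell_i)^2$ and $\sigma_i:=\sigma\ell_i/\pi$. This family is admissible by Lemma \ref{lemrobin} and Proposition \ref{profinite}. If $\sigma>0$, the leading coefficients are negative by \eqref{eqrobin}. For a cube, all the series are equal and nonzero, so their leading coefficients have the same sign. Now (iii) and (ii) follow from Theorem \ref{thmcount} as in the previous proof. All but finitely many eigenfunctions of an interval are multiples of functions $\cos(kx-\varphi)$, so the normalized ones are uniformly bounded. This gives (iv).
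\end{proof}

\begin{proof}[Proof of Corollary \ref{corstr}]
By H\"older's inequality we may assume that $p=2q$ is an even integer. Expand $f$ in a uniformly bounded orthonormal eigenbasis. For each $y\in\T$ we get
$$(e^{-itH}f)(y)^q=\sum_\alpha b_\alpha e^{-itE_\alpha},\qquad\sum_\alpha|b_\alpha|^2\leq C_1\|f\|_{L^2}^{2q}.$$
Here $\alpha$ runs over $q$-tuples of basis elements, and $E_\alpha\leq qE$ is the sum of their eigenvalues.

The $E_\alpha$ are eigenvalues of a separable operator on the rational torus $\T^q$, none of whose potentials is constant. By (iii) of Theorem \ref{thmmain}, if $A$ is large and $T\geq E^A$, then every interval of length $2/T$ contains $O(1)$ of the $E_\alpha$. Choose an integrable function $\chi\geq0$ with $\chi\geq1$ on $[0,1]$, whose Fourier transform is supported in $[-1,1]$. Then
$$\frac1T\int_\R\chi(t/T)\Big|\sum_\alpha b_\alpha e^{-itE_\alpha}\Big|^2dt\leq C_2\sum_{|E_\alpha-E_\beta|\leq1/T}|b_\alpha b_\beta|\leq C_3\sum_\alpha|b_\alpha|^2.$$
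We conclude by integrating over $y$.
\end{proof}

\end{document}
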